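\documentclass[11pt]{article}
\usepackage[margin=2.7cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Image}{\operatorname{Im}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Small image sets of APN and almost bent maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study how few values an APN map $f$ of $\F_{2^n}$ can take. We prove that the known lower bound $(2^n+1)/3$ is not attained for any odd $n\geq 3$. For almost bent maps, and hence for all quadratic APN maps in odd dimension, we raise the bound $(2^n+4)/3$ of K\"olsch, Kriepke and Kyureghyan to
\[
|\Image(f)|\geq \frac{2^n}{3}+\frac{2^{(n+3)/2}}{9}.
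\]
The main step is to show that an almost bent map has at least $2^{(n-1)/2}-1$ balanced components. For even $n$ we prove that a component-wise plateaued APN map with a balanced component takes at least $(2^n+2^{(n+1)/3})/3$ values. Finally, for every odd multiple $n$ of $7$ we construct an almost bent map with exactly $\frac{57}{128}\cdot 2^n$ values. Thus the minimal image size in odd dimension is not asymptotic to $2^{n-1}$, contrary to what numerical data had suggested.

\medskip\noindent
\textbf{Keywords:} Image set, APN map, almost bent map, plateaued function, balanced component, Reed--Muller code
\end{abstract}

\section{Introduction}

Let $q=2^n$ and let $\Tr$ be the absolute trace of $\F_q$. A map $f:\F_q\to\F_q$ is almost perfect nonlinear (APN) if no equation $f(x+a)+f(x)=b$ with $a\neq 0$ has more than two solutions. The Walsh coefficients of $f$ are the integers
\[
W_f(b,a)=\sum_{x\in\F_q}(-1)^{\Tr(bf(x)+ax)},\qquad a,b\in\F_q .
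\]
For odd $n$, the map $f$ is almost bent if $W_f(b,a)\in\{0,\pm 2^{(n+1)/2}\}$ whenever $b\neq 0$. Almost bent maps are APN. They include all quadratic APN maps in odd dimension and all maps CCZ-equivalent to these \cite{ccz}.

\medskip\noindent
Carlet, Heuser and Picek \cite{chp} and Czerwinski \cite{czerwinski} showed that the image set of an APN map satisfies
\begin{equation}\label{eq:old}
|\Image(f)|\geq
\begin{cases}
(2^n+1)/3 & \text{for odd } n,\\
(2^n+2)/3 & \text{for even } n.
\end{cases}
\end{equation}
K\"olsch, Kriepke and Kyureghyan \cite{kkk} found the preimage distributions that equality in \eqref{eq:old} would force, and related them to the Walsh spectrum. For even $n$ equality holds for $x\mapsto x^3$ and for many other maps. Much less is known for odd $n$. Czerwinski settled $n=3$ and $n=5$, and placed the minimal image size between $(2^n+1)/3$ and $2^{n-1}$ in general. Two expectations based on numerical evidence are recorded in \cite[Section 4]{kkk}: that \eqref{eq:old} is never attained for odd $n$, and that the true minimum lies near $2^{n-1}$. The first one is proved in \cite{kkk} for almost bent maps, which gives $|\Image(f)|\geq (2^n+4)/3$ for this class. We are not aware of any later improvement of these bounds.

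\medskip\noindent
In this paper we confirm the first expectation for all APN maps and refute the second. For odd $n\geq 3$ we prove in Theorems~\ref{thm:apn} and~\ref{thm:ab} that
\[
|\Image(f)|\geq
\begin{cases}
\dfrac{2^n+4}{3} & \text{if $f$ is APN},\\[3mm]
\dfrac{2^n}{3}+\dfrac{2^{(n+3)/2}}{9} & \text{if $f$ is almost bent}.
\end{cases}
\]
The first bound follows from a short parity argument. It is the best possible bound that uses the APN condition only for $b=0$, as the proofs of \eqref{eq:old} do. The second bound is our main result. Its distance from \eqref{eq:old} has order $2^{n/2}$, whereas the previous gain was $1$. It rests on Theorem~\ref{thm:balanced}, which provides $2^{(n-1)/2}-1$ balanced components in place of the single one found in \cite{kkk}.

\medskip\noindent
Part of the method also works in even dimension. There \cite{kkk} lists three possible preimage distributions for a minimal image set and asks whether the second and third occur. K\"olsch and Polujan \cite[Theorem 6.7]{kp} excluded the second for component-wise plateaued maps. Theorem~\ref{thm:even} extends their result to a gap of order $2^{n/3}$.

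\medskip\noindent
In the last section we show that a small image set over a subfield can be lifted to all extensions of odd degree without changing its density. This turns a sporadic example from \cite{kkk} into an infinite family of almost bent maps with $\frac{57}{128}\cdot2^n$ values. To our knowledge it is the first infinite family of APN maps in odd dimension with fewer than $2^{n-1}$ values. We do not determine the optimal bound for odd $n$: the smallest asymptotic density remains open between $1/3$ and $57/128$. The third distribution in even dimension remains open as well.

\section{Counting preimages}

We keep the notation of \cite{kkk}. For $f:\F_q\to\F_q$ let $\omega(y)=|f^{-1}(\{y\})|$, and let $M_r(f)$ count the elements $y$ with $\omega(y)=r$. For $w\in\F_q$ put
\[
C(w)=|\{(x,x')\in\F_q^2: f(x)+f(x')=w\}|=\sum_{y\in\F_q}\omega(y)\omega(y+w),
\]
and let $N(f)=C(0)$. Our proofs compare the three integers
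\[
e(f)=3|\Image(f)|-q,\qquad h(f)=\frac{3q-N(f)}{2},\qquad s(f)=|\{y\in\F_q: 3\nmid\omega(y)\}|.
\]
The first lemma is the usual second moment computation, see \cite[Section 2]{kkk}, with the error terms retained.

\begin{lemma}\label{lem:count}
Every map $f:\F_q\to\F_q$ satisfies
\begin{itemize}
\item[(a)] $e(f)\geq h(f)$, with equality if and only if $\omega(y)\in\{2,3\}$ for all $y\in\Image(f)$;
\item[(b)] $3e(f)\geq 2h(f)+s(f)$.
\end{itemize}
\end{lemma}

\begin{proof}
From $\sum_y\omega(y)=q$ and $\sum_y\omega(y)^2=N(f)$ we obtain
\begin{align*}
\sum_{y\in\Image(f)}(\omega(y)-2)(\omega(y)-3)&=N(f)-5q+6|\Image(f)|=2e(f)-2h(f),\\
\sum_{y\in\Image(f)}(\omega(y)-3)^2&=N(f)-6q+9|\Image(f)|=3e(f)-2h(f).
\end{align*}
All summands on the left are non-negative integers. In the first sum they vanish exactly for $\omega(y)\in\{2,3\}$. Every $y$ with $3\nmid\omega(y)$ lies in $\Image(f)$ and contributes at least $1$ to the second sum.
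\end{proof}

The next lemma will give us lower bounds on $s(f)$.

\begin{lemma}\label{lem:sums}
For every map $f:\F_q\to\F_q$ there are at most $\binom{s(f)}{2}$ non-zero elements $w$ with $3\nmid C(w)$.
\end{lemma}

\begin{proof}
If $3\nmid C(w)$, then $3\nmid\omega(y)\omega(y+w)$ for some $y$. For $w\neq0$ this writes $w$ as the sum of two distinct elements counted by $s(f)$.
\end{proof}

\section{Image sets of APN maps in odd dimension}

In this section we need only the following consequence of the APN property:
\begin{equation}\label{eq:zero}
f(x+a)=f(x)\ \text{ has at most two solutions for every } a\neq0 .
\end{equation}
Call a set $\{x,x'\}$ with $x\neq x'$ and $f(x)=f(x')$ a collision, and call $x+x'$ its difference. Then \eqref{eq:zero} says that distinct collisions have distinct differences. Since $f$ has $(N(f)-q)/2=q-h(f)$ collisions, \eqref{eq:zero} implies $h(f)\geq1$. Equality holds exactly when every non-zero element is the difference of a collision. In that case $f$ is called zero-difference $2$-balanced \cite{cgt}.

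The parity argument below is familiar from finite geometry, where it shows that a partial line spread of a binary projective space cannot miss exactly one point; compare \cite{beutelspacher}.

\begin{theorem}\label{thm:apn}
Let $n\geq3$ be odd and let $f:\F_{2^n}\to\F_{2^n}$ be APN, or more generally satisfy \eqref{eq:zero}. Then
\[
|\Image(f)|\geq\frac{2^n+4}{3}.
\]
\end{theorem}

\begin{proof}
We have $e(f)\geq h(f)\geq 1$, and $e(f)\equiv -q\equiv1\pmod 3$. So it suffices to exclude $e(f)=h(f)=1$. In this case all non-empty preimage sets have size $2$ or $3$ by Lemma~\ref{lem:count}(a). Exactly one of them has size $2$, because
\[
\sum_{y\in\Image(f)}(3-\omega(y))=e(f)=1.
\]
Now add up the differences of all collisions. A preimage set $\{x,x',x''\}$ contributes
\[
(x+x')+(x'+x'')+(x''+x)=0,
\]
and the preimage set of size $2$ contributes a non-zero element. Hence the total is non-zero. On the other hand, $h(f)=1$ means that every element of $\F_q^*$ occurs exactly once as a difference. These elements sum to $0$ since $q>2$, a contradiction.
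\end{proof}

Any further improvement for general APN maps has to use the equations $f(x+a)+f(x)=b$ with $b\neq0$, as the next result shows.

\begin{proposition}\label{prop:sharp}
For every odd $n\geq3$ there is a map $f:\F_{2^n}\to\F_{2^n}$ which satisfies \eqref{eq:zero} and takes exactly $(2^n+4)/3$ values.
\end{proposition}

\begin{proof}
We need a partition of an $n$-dimensional $\F_2$-space into $(2^n+4)/3$ blocks such that the differences of pairs within blocks are all distinct. For $n=3$ take
\[
\{000,001\},\quad\{010,100\},\quad\{011,111\},\quad\{101,110\}.
\]
Given such a partition of $\F_{2^n}$, place it on the subspace $\{0\}\times\F_{2^n}$ of $\F_4\times\F_{2^n}$. Let $\zeta$ generate $\F_4^*$, choose distinct $\beta_0,\beta_1,\beta_2\in\F_{2^n}^*$, and partition $\F_4^*\times\F_{2^n}$ into the blocks
\[
\{(1,\beta_0x),\ (\zeta,\beta_1x),\ (\zeta^2,\beta_2x)\},\qquad x\in\F_{2^n}.
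\]
A new difference $(\zeta^i+\zeta^j,(\beta_i+\beta_j)x)$ has a non-zero first coordinate, and it determines both $\{i,j\}$ and $x$. So all differences remain distinct. The number of blocks is $(2^n+4)/3+2^n=(2^{n+2}+4)/3$, and the claim follows by induction.
\end{proof}

\section{Balanced components and image sets}

For $b\neq0$ the component $x\mapsto\Tr(bf(x))$ is balanced if $W_f(b,0)=0$. We set
\[
Z(f)=\{0\}\cup\{b\in\F_q^*: W_f(b,0)=0\}.
\]
For a function $\varphi$ on $\F_q$ with values in $\mathbb{Z}$ or in $\F_3$ we write $\widehat\varphi(b)=\sum_y\varphi(y)(-1)^{\Tr(by)}$. Then $\widehat\omega(b)=W_f(b,0)$ and $\widehat C(b)=W_f(b,0)^2$, so Fourier inversion gives
\begin{equation}\label{eq:inversion}
qC(w)=q^2+\sum_{b\notin Z(f)}W_f(b,0)^2(-1)^{\Tr(bw)}.
\end{equation}
Subspaces are always $\F_2$-subspaces, and $Y^\perp$ is taken with respect to the form $\Tr(by)$.

We start with almost bent maps. We use the following classical facts on the two smallest non-zero weights of the Reed--Muller codes, see \cite{kt} and \cite[Chapters 13 and 15]{ms}.

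\begin{lemma}\label{lem:rm}
Let $1\leq k\leq n-1$ and let $Z\subseteq\F_2^n$ be a non-empty set whose indicator function has algebraic degree at most $k$. Then either $Z$ is an affine subspace of dimension $n-k$, or $|Z|\geq3\cdot2^{n-k-1}$.
\end{lemma}

It is shown in \cite[Section 6]{kkk} that $|Z(f)|$ is even for an almost bent map $f$. The point of the next theorem is that the same holds inside every subspace of dimension at least $(n+3)/2$. The proof applies the summation argument behind Rothaus' degree bound for bent functions \cite{rothaus} to the function $\omega$.

\begin{theorem}\label{thm:balanced}
Let $n=2m+1\geq3$ and let $f:\F_{2^n}\to\F_{2^n}$ be almost bent. Then the indicator function of $Z(f)$ has algebraic degree at most $m+1$. Consequently, either $Z(f)$ is a linear subspace of dimension $m$, or $|Z(f)|\geq3\cdot2^{m-1}$. In particular, $f$ has at least $2^m-1$ balanced components.
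\end{theorem}

\begin{proof}
Put $c(b)=W_f(b,0)/2^{m+1}$. Then $c(b)\in\{0,\pm1\}$ for $b\neq0$, and $c(0)=2^m$ is even. So $c(b)$ is even if and only if $b\in Z(f)$. For a linear subspace $Y$ of dimension $j$ we have
\[
\sum_{b\in Y}c(b)=2^{-m-1}\sum_{x\in\F_q}\sum_{b\in Y}(-1)^{\Tr(bf(x))}=2^{j-m-1}\,|f^{-1}(Y^\perp)|.
\]
If $j\geq m+2$, this number is even. Hence $|Y\setminus Z(f)|$ is even, and so is $|Y\cap Z(f)|$.

Fix a basis $v_1,\dots,v_n$ of $\F_q$ with coordinates $b_1,\dots,b_n$. In the algebraic normal form of the indicator function of $Z(f)$, the coefficient of $\prod_{i\in I}b_i$ equals $|Y\cap Z(f)|$ modulo $2$, where $Y$ is spanned by the $v_i$ with $i\in I$. It therefore vanishes for $|I|\geq m+2$. The remaining statements follow from Lemma~\ref{lem:rm} with $k=m+1$, since $0\in Z(f)$.
\end{proof}

We can now prove the main result.

\begin{theorem}\label{thm:ab}
Let $n\geq3$ be odd and let $f:\F_{2^n}\to\F_{2^n}$ be almost bent. Then
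\[
|\Image(f)|\geq\frac{2^n}{3}+\frac{2^{(n+3)/2}}{9}.
\]
\end{theorem}

\begin{proof}
Write $n=2m+1$, $Z=Z(f)$ and $s=s(f)$. We have to show that $3e(f)\geq2^{m+2}$. Since $W_f(b,0)^2=2q$ for $b\notin Z$, identity \eqref{eq:inversion} becomes
\begin{equation}\label{eq:abC}
C(w)=q+2\sum_{b\notin Z}(-1)^{\Tr(bw)}.
\end{equation}
For $w=0$ this is the relation $N(f)=3q-2|Z|$ from \cite[Section 6]{kkk}, that is, $h(f)=|Z|$. If $|Z|\geq3\cdot2^{m-1}$, then Lemma~\ref{lem:count}(a) yields
\[
3e(f)\geq 3|Z|\geq 9\cdot2^{m-1}>2^{m+2}.
\]

Otherwise $Z$ is a linear subspace of dimension $m$, by Theorem~\ref{thm:balanced}. Let $w\notin Z^\perp$. The character $b\mapsto(-1)^{\Tr(bw)}$ sums to zero both over $Z$ and over $\F_q$. So \eqref{eq:abC} gives $C(w)=q$, which is not divisible by $3$. There are $q-2^{m+1}$ such elements $w$, and Lemma~\ref{lem:sums} implies
\[
s(s-1)\geq2(q-2^{m+1})=2^{m+1}(2^{m+1}-2)>(2^{m+1}-1)(2^{m+1}-2).
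\]
Hence $s\geq2^{m+1}$. Now Lemma~\ref{lem:count}(b) gives $3e(f)\geq2|Z|+s\geq2^{m+2}$.
\end{proof}

\begin{remark}
For $n=3,5,7,9,11$ Theorem~\ref{thm:ab} gives the lower bounds $4$, $13$, $47$, $178$, $697$, while those of \cite{kkk} are $4$, $12$, $44$, $172$, $684$. For $n=3$ the bound is attained by $x\mapsto x^3+x^4$. We do not expect it to be sharp for large $n$.
\end{remark}

We turn to even $n$. The map $f$ is component-wise plateaued if for every $b\neq0$ there is an integer $t_b\geq0$ such that $W_f(b,a)\in\{0,\pm2^{(n+t_b)/2}\}$ for all $a$. All quadratic maps have this property. Theorem~\ref{thm:balanced} has no direct analogue here, since $x\mapsto x^3$ has no balanced component. We show instead that a single balanced component already forces a larger image set. As in \cite{cgt,kkk}, we reduce Walsh coefficients modulo $3$. We combine this with the well-known uncertainty inequality, see \cite{ds}, whose short proof we recall because we need it over $\F_3$.

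\begin{lemma}\label{lem:uncertainty}
If $\varphi:\F_q\to\F_3$ is not identically zero, then $|\supp\varphi|\cdot|\supp\widehat\varphi|\geq q$.
\end{lemma}

\begin{proof}
Fourier inversion is valid over $\F_3$, because $3\nmid q$. So all translates of $\varphi$ lie in the span of the functions $y\mapsto(-1)^{\Tr(by)}$ with $b\in\supp\widehat\varphi$. The space spanned by the translates thus has a basis consisting of at most $|\supp\widehat\varphi|$ translates. Every point of $\F_q$ lies in the support of some translate, and hence in the support of a member of this basis. Each of these supports has size $|\supp\varphi|$.
\end{proof}

\begin{theorem}\label{thm:even}
Let $n$ be even and let $f:\F_{2^n}\to\F_{2^n}$ be a component-wise plateaued APN map. Then $f$ is zero-difference $2$-balanced if and only if it has no balanced component. If $f$ has a balanced component, then
\[
|\Image(f)|\geq\frac{2^n+2^{(n+1)/3}}{3}.
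\]
\end{theorem}

\begin{proof}
Write $e=e(f)$ and $s=s(f)$. Let $B=Z(f)\setminus\{0\}$ and $z=|B|$. Every APN map satisfies $\sum_{b\neq0}\sum_aW_f(b,a)^4=2q^3(q-1)$, see \cite[Corollary 1]{bccl}. By Parseval's identity the inner sum equals $2^{t_b}q^3$. Hence $\sum_{b\neq0}2^{t_b}=2(q-1)$, and \eqref{eq:inversion} with $w=0$ gives
\[
N(f)=q+\sum_{b\notin Z(f)}2^{t_b}=3q-2-\sum_{b\in B}2^{t_b}.
\]
So $h(f)=1$ if and only if $B$ is empty, which is the first claim.

Suppose that $z\geq1$. All $t_b$ are even, because Walsh coefficients are integers. If $t_b=0$, then Parseval's identity shows that no $W_f(b,a)$ vanishes. Thus $t_b\geq2$ for $b\in B$, and $h(f)\geq1+2z$. Lemma~\ref{lem:count}(b) now yields
\begin{equation}\label{eq:even}
s+2\leq3e-4z.
\end{equation}
Let $\delta$ be the indicator function of $\{0\}$, and let $\varphi$ be the reduction of $\delta-C$ modulo $3$. Then $\widehat\varphi(b)=1-W_f(b,0)^2$ in $\F_3$. For $b\notin B$, including $b=0$, the number $W_f(b,0)^2$ is a power of $4$. So $\widehat\varphi$ is the indicator function of $B$, and in particular $\varphi\neq0$. By Lemma~\ref{lem:sums},
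\[
|\supp\varphi|\leq1+\binom s2\leq\frac{(s+2)^2}{2}.
\]
Together with Lemma~\ref{lem:uncertainty} and \eqref{eq:even} this gives
\[
2q\leq z(s+2)^2\leq z(3e-4z)^2\leq e^3 .
\]
The last step is the inequality of arithmetic and geometric means for the positive numbers $8z$, $3e-4z$, $3e-4z$, whose mean is $2e$. Hence $e\geq2^{(n+1)/3}$.
\end{proof}

In the second of the three distributions listed in \cite[Section 4]{kkk}, two values have two preimages and all other values have three. Then $e(f)=h(f)=2$. For component-wise plateaued APN maps with $n\geq4$ this contradicts Theorem~\ref{thm:even}, and we recover \cite[Theorem 6.7]{kp}. The third distribution has $h(f)=1$, so Theorem~\ref{thm:even} does not exclude it.

\section{Almost bent maps with small image sets}

In this section $n$ is odd. Then $x\mapsto x^3$ is an almost bent permutation of $\F_{2^n}$, with inverse $x\mapsto x^d$ for $d=(2^{n+1}-1)/3$. Let $r$ divide $n$, let $K=\F_{2^r}$, and let $T$ be the trace map from $\F_{2^n}$ to $K$.

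Budaghyan, Carlet and Pott \cite{bcp} obtained new almost bent maps by transforming the graphs of Gold maps with the help of such traces. We use a transformation of the same kind, chosen so that the new map acts on every coset of $K$ as a shifted copy of one fixed map of $K$.

\begin{theorem}\label{thm:lift}
Let $L$ be an $\F_2$-linear permutation of $K$ and let $g:K\to K$ be given by $g(u)=u^3+L(u)$. Then
\[
f(x)=x^d+T(x^d)+L(T(x^d))+T(x)
\]
is almost bent on $\F_{2^n}$, and $M_j(f)=2^{n-r}M_j(g)$ for all $j\geq1$. In particular,
\[
|\Image(f)|=2^{n-r}|\Image(g)|.
\]
\end{theorem}

\begin{proof}
As $n/r$ is odd, $T$ is the identity on $K$. So every $z\in\F_{2^n}$ can be written uniquely as $z=u+v$ with $u=T(z)\in K$ and $v\in\ker T$. The map $A(z)=v+L(u)$ is a linear permutation of $\F_{2^n}$, and
\[
f(z^3)=A(z)+T(z^3).
\]
Let $b\neq0$, and let $b'\neq 0$ be the element with $\Tr(bA(z))=\Tr(b'z)$ for all $z$. Substituting $x=z^3$ and using $\Tr(bT(y))=\Tr(T(b)y)$, we get
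\[
W_f(b,a)=\sum_{z\in\F_{2^n}}(-1)^{\Tr((a+T(b))z^3+b'z)}.
\]
This sum is zero if $a=T(b)$. Otherwise it is a Walsh coefficient of a component of the cube map. Hence $f$ is almost bent.

The map $T$ is $K$-linear and commutes with squaring. Therefore
\[
T(z^3)=u^3+u^2T(v)+uT(v)^2+T(v^3)=u^3+T(v^3),
\]
and so
\[
f((u+v)^3)=v+g(u)+T(v^3).
\]
Here $v\in\ker T$ and $g(u)+T(v^3)\in K$. Thus for $v\in\ker T$ and $y\in K$, the element $v+y$ has as many preimages under $f$ as $y+T(v^3)$ has under $g$. Summing over the $2^{n-r}$ choices of $v$ completes the proof.
\end{proof}

When the image set of $g$ is small, the assumption that $L$ is bijective costs nothing.

\begin{lemma}\label{lem:shift}
Let $L:K\to K$ be $\F_2$-linear and suppose that $g(u)=u^3+L(u)$ takes at most $2^{r-1}$ values. Then there is $c\in K$ such that $g(u+c)+g(c)=u^3+L_c(u)$ with a linear permutation $L_c$.
\end{lemma}

\begin{proof}
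We have $L_c(u)=L(u)+cu^2+c^2u$. For $a\in K^*$ let $\tau(a)$ be the absolute trace of $L(a)/a^3$ in $K$. The equation $L_c(a)=0$ reads $(c/a)^2+c/a=L(a)/a^3$. It has two solutions $c$ if $\tau(a)=0$ and none otherwise. Similarly, $g(u+a)=g(u)$ reads $(u/a)^2+u/a=1+L(a)/a^3$. As $r$ is odd, it has two solutions $u$ if $\tau(a)=1$ and none otherwise.

The Cauchy--Schwarz inequality gives $N(g)\geq2^{2r}/|\Image(g)|\geq2^{r+1}$. So $\tau(a)=1$ for at least $2^{r-1}$ elements $a$, and $\tau(a)=0$ for at most $2^{r-1}-1$. Hence $L_c$ is singular for at most $2^r-2$ values of $c$.
\end{proof}

We need two small examples. The image size in the first was reported in \cite[Section 4]{kkk}, and dimension $5$ was studied in \cite{czerwinski}. We list the values so that both examples can be checked directly.

\begin{lemma}\label{lem:seeds}
\leavevmode
\begin{itemize}
\item[(a)] On $\F_{2^7}$ the map $g(u)=u^3+u^4+u^{16}+u^{64}$ takes $57$ values, with $M_2(g)=50$ and $M_4(g)=7$.
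\item[(b)] Let $\beta\in\F_{2^5}$ with $\beta^5=\beta^2+1$. On $\F_{2^5}$ the map $g(u)=u^3+u^4+\beta^{11}u^{16}$ takes $15$ values.
\end{itemize}
\end{lemma}

\begin{proof}
(a) We have $g(0)=g(1)=0$ and $g(u^2)=g(u)^2$. The elements outside $\F_2$ form $18$ orbits of size $7$ under squaring. Let $\alpha^7=\alpha+1$. In the following table $\alpha^k$ runs through representatives of these orbits, $g(\alpha^k)=\alpha^l$, and $\alpha^{l'}$ is the representative of the orbit of $\alpha^l$.
\[
\begin{array}{c|rrrrrrrrr}
k & 1&3&5&7&9&11&13&15&19\\ \hline
l & 22&101&75&10&54&46&97&111&123\\
l'& 11&23&23&5&27&23&7&63&63\\[3mm]
k & 21&23&27&29&31&43&47&55&63\\ \hline
l & 101&20&22&89&14&47&24&87&48\\
l'& 23&5&11&27&7&47&3&47&3
\end{array}
\]
Each orbit is mapped bijectively onto an orbit. The seven orbits with $l'\in\{3,5,7,11,27,47,63\}$ are reached twice, and the one with $l'=23$ is reached four times. So $M_2(g)=7\cdot7+1$ and $M_4(g)=7$.

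(b) We have $g(0)=0$. The logarithms of $g(\beta^0),g(\beta^1),\dots,g(\beta^{30})$ to the base $\beta$ are
\begin{gather*}
11,\ 17,\ 29,\ 1,\ 29,\ 9,\ *,\ 13,\ 18,\ 23,\ 17,\ 9,\ 5,\ 10,\ 14,\ 13,\\
10,\ 28,\ 30,\ 23,\ 30,\ 14,\ 30,\ 30,\ 28,\ 5,\ 1,\ 18,\ 6,\ 11,\ 6,
\end{gather*}
where $*$ stands for the value $0$. There are $14$ distinct logarithms.
\end{proof}

\begin{corollary}\label{cor:family}
Let $n$ be odd and $d=(2^{n+1}-1)/3$.
\begin{itemize}
\item[(a)] If $7\mid n$ and $T$ is the trace map onto $\F_{2^7}$, then
\[
f(x)=x^d+T\bigl(x+x^d+x^{4d}+x^{16d}+x^{64d}\bigr)
\]
is almost bent on $\F_{2^n}$ and $|\Image(f)|=57\cdot2^{n-7}$.
\item[(b)] If $5\mid n$, then there is an almost bent map $f$ on $\F_{2^n}$ with $|\Image(f)|=15\cdot2^{n-5}$.
\end{itemize}
\end{corollary}

\begin{proof}
The map $L(u)=u^4+u^{16}+u^{64}$ commutes with $T$. It permutes $\F_{2^7}$, since its associated polynomial $X^2+X^4+X^6=X^2(X^2+X+1)^2$ is coprime to $X^7+1$. So (a) follows from Theorem~\ref{thm:lift} and Lemma~\ref{lem:seeds}(a). For (b), apply Lemma~\ref{lem:shift} to the map in Lemma~\ref{lem:seeds}(b). This does not change the image size, and Theorem~\ref{thm:lift} applies to the resulting map.
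\end{proof}

Let $\mu(n)$ denote the minimal image size of an APN map on $\F_{2^n}$. Theorem~\ref{thm:apn} and Corollary~\ref{cor:family} give
\[
\frac13\ \leq\ \liminf_{n\to\infty,\ n\text{ odd}}\ \frac{\mu(n)}{2^n}\ \leq\ \frac{57}{128}<\frac12 .
\]
In particular, no lower bound of the form $(1/2-o(1))2^n$ holds in odd dimension, even for almost bent maps. Our lower bounds improve only the second order term, and we leave the leading term undecided.

\medskip\noindent
\textbf{Open Problem:} Is there a constant $c>1/3$ such that $|\Image(f)|\geq c\cdot2^n$ for all APN maps in odd dimension, or at least for all almost bent maps?

\end{document}
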